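# A reflection proof that mean curvature flow preserves Lagrangian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Along a mean curvature flow in an Einstein manifold, the reflection $S$ in the tangent spaces solves a semilinear heat equation which is odd in $S$. If the ambient space is also Kähler, then $JSJ$ solves the same equation. A submanifold is Lagrangian exactly when $S=JSJ$, so Smoczyk's theorem that the flow preserves the Lagrangian condition follows from uniqueness for this equation.

## 0. Introduction

Let $M^{2n}$ be a Kähler manifold with metric $\bar g$ and complex structure $J$, and let $L^n$ be a closed manifold immersed in $M$. The immersion is Lagrangian if $J$ exchanges its tangent and normal spaces, or equivalently if the pullback $\omega$ of the Kähler form vanishes. Smoczyk [11, Theorem 1.9] proved that, in a Ricci-flat Calabi–Yau manifold, the mean curvature flow of such an immersion exists for a short time, is unique, and stays Lagrangian as long as it exists. We give a short proof of this theorem, valid in every Kähler–Einstein manifold.

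The proof in [11] and its later versions [2], [9], [12] derive a differential inequality for $|\omega|^2$. This requires the geometry of totally real submanifolds, a Weitzenböck-type formula for $\omega$, and a comparison of a partial trace of the ambient curvature with the Ricci form, up to errors controlled by $\omega$. The Gronwall argument given in [4] for the para-Kähler analogue also works with totally real submanifolds. Another route uses the Lagrangian neighbourhood theorem and the Lagrangian angle to construct a Lagrangian solution from a fully nonlinear scalar equation (see [3, §2.6]). We need none of these tools. Our argument uses one commutation of derivatives, the product rule and the scalar maximum principle.

The closest earlier work is Wang's [14]. Extending a theorem of Ruh and Vilms [10], he showed that the Gauss map of a Euclidean mean curvature flow is a harmonic map heat flow. He deduced the theorem for $M=\mathbb C^n$ from a Jacobi field estimate for the distance to the totally geodesic Lagrangian Grassmannian. The curvature term for a general ambient space appears in [14, §5] for the tangent Gauss map, and in Koike and Yamamoto [8] for the normal one. Proposition 1.3 below expresses these formulas through Cartan's classical identification of a subspace with the reflection in it. The step that we have not seen elsewhere is to obtain the theorem from the symmetry $S\mapsto JSJ$, which treats flat and curved ambient spaces alike.

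Paragraph 1 is purely Riemannian. It contains the standard construction of the flow, the heat equation for $S$, and uniqueness for that equation. In paragraph 2 we introduce $J$, prove the theorem and add some remarks.

## 1. Notation and preliminary results

In this paragraph $(M,\bar g)$ is any Riemannian manifold and $L$ is any closed manifold. We write $\langle\cdot,\cdot\rangle$ for $\bar g$ and use the conventions
$$R(u,v)=[\bar\nabla_u,\bar\nabla_v]-\bar\nabla_{[u,v]},\qquad \operatorname{Ric}u=\sum_a R(u,\varepsilon_a)\varepsilon_a,$$
where $(\varepsilon_a)$ is an orthonormal basis of the tangent space of $M$.

Let $F:L\times[0,T)\to M$ be a smooth family of immersions, with induced metrics $g=F_t^*\bar g$ and Christoffel symbols $\Gamma^m_{kl}$. Let $D$ be the pulled-back Levi-Civita connection on $E=F^*TM$ and on $\operatorname{End}E$. The bundle $E$ splits into tangent and normal parts, and $v^\perp$ denotes the normal part of $v$. In coordinates on $L$ put $e_i=\partial F/\partial x^i$. Since $\bar\nabla$ is torsion free,
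$$D_ke_i=D_ie_k,\qquad D_te_i=D_i\,\partial_tF.$$
The tangent part of $D_ke_l$ is $\Gamma^m_{kl}e_m$, and the mean curvature vector is
$$H=g^{kl}\bigl(D_ke_l-\Gamma^m_{kl}e_m\bigr).$$
The mean curvature flow is the equation
$$\partial_tF=H(F),\qquad F(\cdot,0)=F_0. \tag{$*$}$$

We use two standard facts about parabolic equations on a closed manifold $L$.

**(P)** Consider a system for maps $u$ from $L$ to a manifold which in local coordinates reads
$$\partial_tu^\alpha=a^{ij}(x,t,u,\partial u)\,\partial_i\partial_ju^\alpha+b^\alpha(x,t,u,\partial u).$$
Let $u_0$ be smooth. Suppose that, for small $t\ge0$ and near the 1-jet of $u_0$, the coefficients are smooth and $(a^{ij})$ is positive definite. Then there is a smooth solution with initial value $u_0$ for a short time, and any two such solutions agree for a short time.

See [13, Chapter 15], and [1], [7] for sections of vector bundles. Maps near $u_0$ are identified with sections by the exponential map along $u_0$.

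**(M)** If a smooth function $f$ on $L\times[0,T']$ satisfies $\partial_tf\le\Delta_{g(t)}f+Cf$ for a constant $C$, and $f(\cdot,0)\le0$, then $f\le0$. This is the scalar maximum principle.

The first proposition is well known. We include its proof by DeTurck's trick [5], in Hamilton's form [6]; compare [1].

**Proposition 1.1.** *For every smooth immersion $F_0$, equation $(*)$ has a smooth solution for a short time. Any two smooth solutions agree as long as both exist.*

*Proof.* Put $g_0=F_0^*\bar g$. For a map $u$ from $(L,g)$ to $(M,\bar g)$ or to $(L,g_0)$, let $\tau_g(u)=\operatorname{tr}_g\nabla du$ be its tension field. For an immersion $G$ with induced metric $g$ define
$$V(G)=\tau_g(\mathrm{id}_L)=g^{ij}\bigl(\Gamma^k_{ij}(g_0)-\Gamma^k_{ij}(g)\bigr)\partial_k,$$
and consider the equation
$$\partial_tG=H(G)-dG(V(G)),\qquad G_0=F_0. \tag{1}$$
Its right side has components
$$g^{ij}\bigl(\partial_i\partial_jG^\alpha-\Gamma^k_{ij}(g_0)\,\partial_kG^\alpha+\bar\Gamma^\alpha_{\beta\gamma}\,\partial_iG^\beta\partial_jG^\gamma\bigr),$$
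so (P) applies to it.

Suppose that $F_t=G_t\circ\varphi_t$, where the $\varphi_t$ are diffeomorphisms of $L$ and $\varphi_0=\mathrm{id}$. Then $\varphi_t$ is an isometry from $F_t^*\bar g$ to $G_t^*\bar g$. Hence $H(F)=H(G)\circ\varphi$, and the two equations
$$\partial_t\varphi=V(G)\circ\varphi,\qquad\qquad \partial_t\varphi=\tau_{F_t^*\bar g}(\varphi) \tag{2}$$
are the same. When they hold, the chain rule shows that $F$ solves $(*)$ if and only if $G$ solves (1).

For existence, solve (1) and then the first equation in (2), which is an ordinary differential equation.

For uniqueness, let $F$ solve $(*)$, and solve the second equation in (2) by (P). For small $t$ the $\varphi_t$ are diffeomorphisms, and $G_t=F_t\circ\varphi_t^{-1}$ solves (1). Thus, for a short time, $F_0$ determines $G$, then $\varphi$ by the first equation in (2), and therefore $F$. Restarting at the last time up to which two solutions agree gives the full statement. ∎

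From now on $F$ solves $(*)$. On sections of $E$ and of $\operatorname{End}E$ we use the heat operator
$$\Box=D_t-\Delta,\qquad \Delta=g^{kl}\bigl(D_kD_l-\Gamma^m_{kl}D_m\bigr).$$
If $B$ is a section of $\operatorname{End}E$ and $v$ is a section of either bundle, then
$$\Box(Bv)=(\Box B)v+B\,\Box v-2g^{kl}(D_kB)(D_lv). \tag{3}$$

**Definition 1.2.** The *tangent reflection* $S$ is the section of $\operatorname{End}E$ which equals $+1$ on tangent vectors and $-1$ on normal vectors. For $B\in\operatorname{End}E$ we define $\mathcal R(B)\in\operatorname{End}E$ by
$$\mathcal R(B)u=\sum_aR(u,\varepsilon_a)B\varepsilon_a .$$

The sum is a trace, so it does not depend on the orthonormal basis. The endomorphism $S$ is symmetric, and so is $\Box S$ because $D$ is metric. In a basis of eigenvectors of $S$ we have $\mathcal R(S)=\sum_a\pm R(\cdot,\varepsilon_a)\varepsilon_a$, with the plus sign for tangent $\varepsilon_a$ and the minus sign for normal $\varepsilon_a$. Hence $\mathcal R(S)$ is symmetric too, and wherever the $e_k$ are orthonormal,
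$$\mathcal R(S)+\operatorname{Ric}=2\sum_kR(\cdot,e_k)e_k. \tag{4}$$

**Proposition 1.3.** *If $M$ is Einstein, the tangent reflection satisfies*
$$\Box S=S\,g^{kl}(D_kS)(D_lS)+\tfrac12\bigl(\mathcal R(S)-S\,\mathcal R(S)\,S\bigr). \tag{$**$}$$

*Proof.* Fix a point and a time. Choose coordinates on $L$ which are normal at this point for the metric at this time. There $(D_iH)^\perp=\sum_k(D_iD_ke_k)^\perp$ and $\Delta e_i=\sum_kD_kD_ie_k$. Since $D_te_i=D_iH$, we obtain
$$(\Box e_i)^\perp=\sum_k\bigl(D_iD_ke_k-D_kD_ie_k\bigr)^\perp=\sum_k\bigl(R(e_i,e_k)e_k\bigr)^\perp. \tag{5}$$

Applying (3) to the identity $Se_i=e_i$ gives
$$(\Box S)e_i=2(\Box e_i)^\perp+2\sum_k(D_kS)(D_ke_i).$$
The last sum is tangent. Indeed, $D_ke_i$ is normal at our point, and $D_kS$ exchanges normal and tangent vectors, because $S^2=1$ makes it anticommute with $S$. So (4) and (5) yield
$$\bigl((\Box S-\mathcal R(S))e_i\bigr)^\perp=(\operatorname{Ric}e_i)^\perp=0, \tag{6}$$
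where the last equality is the Einstein condition.

The symmetric endomorphism $\Box S-\mathcal R(S)$ therefore preserves the tangent space. It then also preserves the normal space, so it commutes with $S$:
$$S\,\Box S-(\Box S)S=S\,\mathcal R(S)-\mathcal R(S)\,S.$$
Applying (3) to the identity $S^2=1$ gives
$$S\,\Box S+(\Box S)S=2g^{kl}(D_kS)(D_lS).$$
Add the last two equations and multiply on the left by $\frac12S$. ∎

We now keep the flow $F$ fixed and regard $(**)$ as an equation for an arbitrary section of $\operatorname{End}E$.

**Lemma 1.4.** *Two smooth solutions $S_1,S_2$ of $(**)$ on $L\times[0,T)$ which agree at $t=0$ agree everywhere.*

*Proof.* Put $W=S_1-S_2$ and let $T'<T$. The right side of $(**)$ is a polynomial in $S$ and its spatial derivative $DS$, with smooth coefficients. On the compact set $L\times[0,T']$ there is therefore a constant $c$ with $|\Box W|\le c\,(|W|+|DW|)$. It follows that
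$$(\partial_t-\Delta)|W|^2=2\langle W,\Box W\rangle-2|DW|^2\le\bigl(2c+\tfrac12c^2\bigr)|W|^2, \tag{7}$$
and (M) gives $W=0$. ∎

## 2. The Lagrangian case

Now let $M^{2n}$ be Kähler and let $\dim L=n$. An immersion is Lagrangian if and only if $J$ exchanges the two eigenspaces of $S$, that is, $SJ=-JS$. Since $J^2=-1$, this says
$$F_t\text{ is Lagrangian}\iff S=JSJ\ \text{ at time }t. \tag{8}$$

**Lemma 2.1.** *If $S$ solves $(**)$, then so does $JSJ$.*

*Proof.* As $JSJ=J(-S)J^{-1}$, it suffices to show that $(**)$ is invariant under a change of sign and under conjugation by $J$. The first holds because every term of $(**)$ is linear or cubic in $S$.

Conjugation by $J$ respects products, and it commutes with $D$ and $\Box$ because $J$ is parallel. It also commutes with $\mathcal R$. To see this, use the orthonormal basis $(J\varepsilon_a)$ and the Kähler identities $R(Ju,Jv)=R(u,v)$ and $R(u,v)J=JR(u,v)$:
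$$\mathcal R(JBJ^{-1})Ju=\sum_aR(Ju,J\varepsilon_a)JB\varepsilon_a=J\,\mathcal R(B)u. \qquad ∎$$

**Theorem 2.2.** *Let $M$ be a Kähler–Einstein manifold, for example a Ricci-flat Calabi–Yau manifold, and let $F_0:L\to M$ be a smooth Lagrangian immersion of a closed manifold. Then $(*)$ has a unique smooth solution for a short time, and $F_t$ is Lagrangian for as long as the solution exists.*

*Proof.* Proposition 1.1 gives existence and uniqueness. Let $F$ be a solution on any interval $[0,T)$. By Proposition 1.3 and Lemma 2.1, both $S$ and $JSJ$ solve $(**)$. They agree at $t=0$ by (8), hence at all times by Lemma 1.4. By (8) again, every $F_t$ is Lagrangian. ∎

**Remarks.**

(a) In [11] the flow is written as $\partial_tF=-\eta^{ml}H_mN(e_l)$, where
$$N(v)=(Jv)^\perp,\qquad \eta_{ij}=\langle N(e_i),N(e_j)\rangle,\qquad H_m=-\langle N(e_m),H\rangle,$$
and $N$ is assumed to be an isomorphism onto the normal space. The right side is the expansion of $H$ in the basis $N(e_l)$, so every solution of that equation solves $(*)$. Conversely, the solution in Theorem 2.2 has $N=J$ at all times, so it solves that equation. Thus Theorem 2.2 contains [11, Theorem 1.9]. We have not assumed that $L$ is orientable, that $M$ is complete, or that $M$ has a holomorphic volume form.

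(b) The Einstein condition was used only in (6). Without it, the right side of $(**)$ gains the term $\frac12(\operatorname{Ric}-S\operatorname{Ric}S)$, which is even in $S$. The role of the hypothesis is therefore to make the equation symmetric between tangent and normal spaces.

(c) The same proof shows that Lagrangians are preserved when the ambient Kähler metric, no longer assumed Einstein, moves by $\partial_t\bar g=-\operatorname{Ric}$. This result is also due to Smoczyk (see [9, §2]). At each time use the Levi-Civita connection of the current metric, and replace $D_t$ by $D_t-\frac12\operatorname{Ric}$. The new derivative is metric and commutes with $J$. It adds $-\frac12(\operatorname{Ric}e_i)^\perp$ to (5), which cancels the Ricci term in (6). So $(**)$ holds, and Lemmas 1.4 and 2.1 apply unchanged.

(d) For any $n$-dimensional immersion, $(S-JSJ)J=SJ+JS$ is block diagonal. Its blocks are $2$ times the tangent block of $J$ and $-2$ times the normal block of $J$. Since $J$ is orthogonal, both blocks of $J$ have squared norm $|\omega|^2=g^{ik}g^{jl}\omega_{ij}\omega_{kl}$. Hence $|S-JSJ|^2=8|\omega|^2$. In a Kähler–Einstein manifold, (7) therefore recovers the differential inequality of [11, Proposition 1.8], without the assumption that $N$ is an isomorphism.
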